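\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assu}{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\wh}{\widehat}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}\newcommand{\bG}{\mathbf G}\newcommand{\bI}{\mathbf I}
\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}\newcommand{\bg}{\mathbf g}\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}\newcommand{\one}{\mathbf 1}
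\newcommand{\bSig}{\boldsymbol\Sigma}\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\bGam}{\boldsymbol\Gamma}\newcommand{\bDel}{\boldsymbol\Delta}
\newcommand{\bPi}{\boldsymbol\Pi}\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\bal}{\boldsymbol\alpha}\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bpi}{\boldsymbol\pi}\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bve}{\boldsymbol\varepsilon}
\newcommand{\calM}{\mathcal M}\newcommand{\calV}{\mathcal V}\newcommand{\calS}{\mathcal S}
\newcommand{\cov}{\mathrm{Cov}}\newcommand{\var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}\newcommand{\wss}{\mathrm{SS}}

\title{\bf Exact and Rate-optimal Clustering of\\ High-dimensional Time Series by Factor Modelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the clustering of $p$ time series driven by latent common and cluster-specific factors. For clusters of size $p^{1-\delta}$ and $r$ cluster-specific factors, Zhang, Pan, Yao and Zhou (2023) obtained the misclassification rate $p^{-\delta/2}$ from $n\gg p^\delta r$ observations, given the number of clusters and a $k$-means margin condition. We show that under their model assumptions a new algorithm makes no error at all, with probability $1-e^{-cn}$, as soon as $n\ge C\log p$. This sample size is optimal. The number of clusters and the margin condition are not needed if the strength $\gamma$ of the links holding each cluster together exceeds a multiple of $(\log p/n)^{1/2}+p^{-(1-\delta)/2}$. Above this threshold the minimax misclassification rate is $\exp\{-\Theta(n\gamma^2)\}$. Below a smaller multiple, no method is uniformly consistent. Only four moments are required, and the clusters may outnumber the observations.
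\end{abstract}

\section{Introduction}\label{sec1}

Factor models give a precise meaning to a cluster of time series: its members share some factors which do not drive the other series. Ando and Bai (2017) fitted such a model by iterative least squares, with the common factors orthogonal to the cluster-specific ones. The sharpest theory concerns clusters with a single factor. For independent observations and equal loadings within each cluster, Bunea {\sl et al.} (2020) proved exact recovery at a minimax separation of order $(\log p/n)^{1/2}$. Bing {\sl et al.} (2023) detect groups of parallel loading vectors. Li {\sl et al.} (2025) proved exact recovery for time series when the common factors are observed, each cluster has one factor with equal loadings, and the idiosyncratic covariance matrix is diagonal. With several factors in each cluster the problem is a form of subspace clustering; see Wang {\sl et al.} (2022).

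Our starting point is Zhang, Pan, Yao and Zhou (2023), referred to as ZPYZ below. In their model all factors are latent and may be correlated, a cluster may have several factors, the noise is cross-correlated, and some series belong to no cluster. There are $d=O(p^\delta)$ clusters with sizes of order $p^{1-\delta}$, and $r\asymp d$ cluster-specific factors. Their main clustering result, Theorem 7, bounds the number $\wh\tau$ of misclassified series by
\begin{equation}\label{old}
\wh\tau/p=O_p(p^{-\delta/2}),\qquad\text{provided that } p^\delta r=o(n)\text{ and } n=O(p).
\end{equation}
It takes $d$ as known and imposes a margin condition on the population $k$-means criterion. He {\sl et al.} (2025) extended it to matrix time series under conditions of the same kind. The number of errors permitted by (\ref{old}) is of larger order than the size of a cluster. When $d\asymp p^\delta$, its conditions force $n\gg p^{2\delta}$ and $\delta<1/2$.

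This paper determines, up to constants, when the clusters in that model can be recovered. First, under the model assumptions behind (\ref{old}), we obtain $\wh\tau=0$ with probability at least $1-e^{-cn}$, for every $\delta\in(0,1)$ and all $n\ge C\log p$. No method succeeds if $n\le c\log p$. Secondly, we replace the margin condition and the knowledge of $d$ by a condition on a link strength $\gamma$, whose positivity is precisely the identifiability condition of ZPYZ. Exact recovery is possible in the minimax sense if and only if, up to a constant factor,
\begin{equation}\label{threshold}
\gamma\ \ge\ (\log p/n)^{1/2}+p^{-(1-\delta)/2}.
\end{equation}
Thirdly, we estimate the cluster-specific loading spaces at the optimal entrywise rate, and all the numbers of factors exactly. The upper bounds for unknown $d$ also allow the cluster sizes to be of different orders.

These results are for a new algorithm. That of ZPYZ needs $r$ leading eigenvectors of a matrix with rank less than $n$, and is not available when $n\le r$. Several of our ingredients are known. Costeira and Kanade (1998) read clusters off the blocks of a projection matrix. Representing each variable by a short linear combination of the variables was used in subspace clustering by Lu {\sl et al.} (2012) and, with both $\ell_1$ and $\ell_2$ penalties, by You {\sl et al.} (2016). We also use a robust pilot covariance estimator as in Avella-Medina {\sl et al.} (2018), and the Dantzig selector of Cand\`es and Tao (2007) with the cone argument of Bickel {\sl et al.} (2009). The main new observation is that a shortest approximate representation is hardly affected by latent common factors or by correlated noise. Its small remaining bias can then be removed by a contraction.

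Section \ref{sec2} states the model and Section \ref{sec3} the algorithm. Section \ref{sec4} deals with the factor loadings. The upper and lower bounds for clustering are in Section \ref{sec5}, followed by some comments in Section \ref{sec6}. The proofs are given in the supplementary material at the end.

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. For both, $\|\cdot\|_1$ is the sum and $\|\cdot\|_\infty$ the maximum of the absolute entries. The column space of $\bG$ is $\calM(\bG)$, the $i$-th unit vector is $\be_i$, and $\one_H$ is the indicator vector of a set $H$. The {\sl components} of a symmetric matrix $(G_{il})$ are the connected components of the graph on its non-zero rows in which $i$ and $l$ are joined when $G_{il}\ne0$. Positive constants $c,C$ may change from line to line and depend only on the constant $K$ below.

\section{Models}\label{sec2}

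Let $\{1,\dots,p\}$ be the disjoint union of clusters $J_1,\dots,J_d$ and a possibly empty set $J_0$ of unclustered series. Put $p_j=|J_j|\ge2$ for $1\le j\le d$, and let $p_{\min}$ and $p_{\max}$ be the smallest and the largest of these sizes. We observe
\begin{equation}\label{model}
\by_t=\bA\bx_t+\bB\bz_t+\bve_t,\qquad t=1,\dots,n.
\end{equation}
Here $\bx_t$ contains $r_0\ge0$ common factors and $\bz_t^\top=(\bz_{t,1}^\top,\dots,\bz_{t,d}^\top)$, where $\bz_{t,j}$ contains the $r_j\ge1$ factors of cluster $j$. With $r=r_1+\dots+r_d$, the $p\times r$ matrix $\bB$ vanishes outside the $p_j\times r_j$ blocks $\bB_j$ which link $J_j$ to $\bz_{t,j}$. Only $\by_t$ is known. The matrices $\bA$ and $\bB_j$ have full column rank, and we normalise them by
\[
\bA^\top\bA=p\,\bI_{r_0},\qquad \bB_j^\top\bB_j=p_j\bI_{r_j}.
\]
Let $\ba_i^\top$ and $\bb_i^\top$ be the rows of $\bA$ and $\bB$. The projection $\bP$ onto $\calM(\bB)$ has the entries $P_{il}=\bb_i^\top\bb_l/p_j$ if $i$ and $l$ lie in the same cluster $J_j$, and $0$ otherwise. Fix a constant $K\ge1$.

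\begin{assu}\label{as1}
For all $i$, $\|\ba_i\|^2\le K$ and $\|\bb_i\|^2\le K$. The eigenvalues of $\bA^\top(\bI-\bP)\bA$ are at least $p/K$.
\end{assu}

Taking traces in the normalisation shows that $r_j\le K$ for $0\le j\le d$.

\begin{assu}\label{as2}
The covariance matrix $\bOm$ of $(\bx_t^\top,\bz_t^\top)^\top$ has its eigenvalues in $[1/K,K]$. The noise $\bve_t$ is uncorrelated with $\bx_t$ and $\bz_t$, and $\bGam=\var(\bve_t)$ satisfies $\|\bGam\|\le K$.
\end{assu}

\begin{assu}\label{as3}
The process $\by_t$ is strictly stationary, and $E(y_{ti}-Ey_{ti})^4\le K$ for all $i$. For each pair $(i,l)$, the $\phi$-mixing coefficients of $(y_{ti},y_{tl})$ satisfy $\sum_{k\ge1}\phi(k)^{1/2}\le K$.
\end{assu}

Recall that $\phi(k)$ is the supremum of $|\Pr(E_2\mid E_1)-\Pr(E_2)|$ over events $E_1$ determined up to time $0$ and $E_2$ determined from time $k$ on.

A cluster is well defined only if it cannot be split further. We measure this by the {\sl link strength}
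\begin{equation}\label{gamma}
\gamma=\min_{1\le j\le d}\ \min_{\emptyset\ne H\subsetneq J_j}\ \max_{i\in H,\ l\in J_j\setminus H}|\bb_i^\top\bb_l|\ \le K .
\end{equation}
Thus a single pair of series suffices to tie two parts of a cluster together.

\begin{rmk}\label{rk1}
(i) Assumptions 1--5 of ZPYZ, with their moment and mixing bounds understood to be uniform in $p$, imply Assumptions \ref{as1}--\ref{as3}. Indeed, after rescaling to our normalisation, their Assumption 5 bounds the rows of the loadings. Their Assumption 2 bounds the eigenvalues of $\bA^\top(\bI-\bP)\bA$ from below by $(1-q_0^2)p$ for a constant $q_0<1$. Their Assumption 3 at lag 0 controls $\bOm$, and their Assumption 4 bounds $\|\bGam\|$. Finally they assume $\sum_k k\psi(k)^{1/2}<\infty$ for the $\psi$-mixing coefficients of the whole vector $\by_t$, and $\phi(k)\le\psi(k)$. We need no condition on the lagged autocovariances of the factors.

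(ii) The last condition in their Assumption 2 says exactly that $\gamma>0$. Their Assumption 5 also bounds $\|\bb_i\|$ away from $0$ for $i\notin J_0$. In that case $\gamma$ is bounded away from $0$ if each cluster has one factor, but it can be arbitrarily small otherwise.
\end{rmk}

\section{A clustering algorithm}\label{sec3}

The algorithm has two inputs besides the data: an integer $N$, which sets the confidence level, and a small number $h>0$.

\begin{description}
\item[Step 1] (Estimation for the covariance matrix.)
Take $2N$ consecutive blocks of length $n_1=\lfloor n/(2N)\rfloor$. Compute the sample covariance matrix, with divisor $n_1$, of each odd-numbered block, and take the entrywise median of these $N$ matrices. Let $\wh\bSig$ be a non-negative definite matrix closest to this median in $\|\cdot\|_\infty$.

\item[Step 2] (Shortest representations.)
Put $Q_i(\bv)=(\bv-\be_i)^\top\wh\bSig(\bv-\be_i)$ and
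\[
\calV=\{\bv:\|\bv\|_1\le h^{-1},\ \|\bv\|\le h^9\},\qquad
\calV_0=\{\bv:\|\bv\|\le h^{-1}p^{-1/2}\}.
\]
Let $\mu_i=\min_{\calV}Q_i$ and $\calS=\{i:\min_{\calV_0}Q_i>\mu_i+h^2\}$. For $i\in\calS$, compute
\[
\wh\bv_i=\arg\min\{\|\bv\|:\ \bv\in\calV,\ Q_i(\bv)\le\mu_i+h^8\}.
\]

\item[Step 3] (Averages within clusters.)
Define $\bT$ by $T_{il}=\wh\bv_i^\top\wh\bv_l$ if $i,l\in\calS$ and $|\wh\bv_i^\top\wh\bv_l|>h\|\wh\bv_i\|\|\wh\bv_l\|$, and $T_{il}=0$ otherwise. Diagonalise $\bT$ separately on each of its components. Let the columns of $\bU$ be $\bq/\|\bq\|_1$, where $\bq$ runs over the resulting orthonormal eigenvectors with eigenvalues above $1/2$. Let $\wh\bP_0$ be the projection onto $\calM(\bU)$, and let $\wh\kappa$ be $(N/n)^{1/2}$ plus the largest Euclidean norm of a column of $\bU$. (If $\bU$ is empty, report no clusters.)

\item[Step 4] (Estimation for the loadings.)
For $s=0,1,\dots,\lceil\log p\rceil$, put $\lambda_s=\wh\kappa/h+h^{s+2}$ and do the following.

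(a) Let the columns of $\bW$ be $p^{-1/2}$ times the orthonormal eigenvectors of $(\bI-\wh\bP_s)\wh\bSig(\bI-\wh\bP_s)$ with eigenvalues above $hp$. Put $\bV=(\bW,\bU)$.

(b) For $i=1,\dots,p$, minimise $\|\bth\|_1$ over $(\bal,\bth)$ subject to
\begin{equation}\label{dantzig}
\|\bV^\top\wh\bSig(\bW\bal+\bU\bth-\be_i)\|_\infty\le\lambda_s .
\end{equation}
In the minimising $\bth$, set to zero the entries with absolute value at most $\lambda_s/h$, and call the result $\wh\bth_i$.

(c) Let $\wh\bP_{s+1}$ be the projection onto $\calM(\wh\bTh)$, where $\wh\bTh=(\wh\bth_1,\dots,\wh\bth_p)^\top$.

Denote the last projection by $\wh\bP$, and the number of columns of the last $\bW$ by $\wh r_0$.

\item[Step 5] (Clustering.)
Put $\wh J_0=\{i:\wh P_{ii}=0\}$. The estimated clusters $\wh J_1,\dots,\wh J_{\wh d}$ are the components of $\wh\bP$, and $\wh r_j=\sum_{i\in\wh J_j}\wh P_{ii}$ for $j\ge1$.
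\end{description}

When $d$ is known, one further step may be added. For a partition $\bg$ of the rows of a matrix $\bG$, let $\wss(\bg;\bG)$ be the $k$-means criterion, that is, the sum of the squared distances from the rows to their group means.

\begin{description}
\item[Step 6] (Merging for known $d$.)
Let $\wh\bR$ have the entries $|\wh P_{il}|/(\wh P_{ii}\wh P_{ll})^{1/2}$ for $i,l\notin\wh J_0$. If $\wh d>d$, merge $\wh J_1,\dots,\wh J_{\wh d}$ into $d$ groups so as to minimise $\wss(\cdot\,;\wh\bR)$.
\end{description}

\begin{rmk}
(i) The idea behind Step 2 is as follows. To reproduce the factors of cluster $j$, a combination $\bv^\top\by_t$ needs $\|\bv\|$ of order $p_j^{-1/2}$. To reproduce the common factors it needs only order $p^{-1/2}$. A short $\bv$ cannot reproduce the noise. Hence the shortest combination which fits $y_{ti}$ is close to $\bP\be_i$, although the common factors have not been removed.

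(ii) Steps 2 and 3 are accurate only up to a small constant, but each column of $\bU$ is supported within one true cluster. This makes the regression in Step 4 sparse, except that $\bW^\top\by_t$ contains a trace of $\bz_t$. The iteration removes that trace.

(iii) Steps 1--5 consist of polynomially many convex programmes and eigenanalyses.
\end{rmk}

\noindent{\bf Example 1}. Let $d=3$. Before normalisation, let cluster 1 have $2m$ series with loading $(1,0)$, $2m$ with loading $(0,1)$ and one with loading $(1,1)$. Let clusters 2 and 3 each have $m$ series with unit loadings on one factor. Then $\gamma=1$. Let $\bR$ be defined as $\wh\bR$, with $\bP$ in place of $\wh\bP$. The true partition has $\wss=4m^2+O(m)$, whereas splitting cluster 1 and merging the other two gives $m^2+O(m)$. Hence $k$-means fails even with the true $\bR$ and $d$. Theorem \ref{th2} below shows that Steps 1--5 recover these clusters.

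\section{Properties of the estimation for factors}\label{sec4}

Our bounds hold in finite samples. Put $\kappa=(N/n)^{1/2}+p_{\min}^{-1/2}$, and consider the conditions
\begin{equation}\label{small}
h\le h_0,\qquad \kappa\le h^{11},\qquad p_{\max}/p\le h^{22},
\end{equation}
where $h_0\in(0,1/e)$ is a sufficiently small constant depending only on $K$.

\begin{theorem}\label{th1}
Under Assumptions \ref{as1}--\ref{as3} and (\ref{small}), the following hold with probability at least $1-p^2e^{-N}$. The matrix $\wh\bP$ vanishes outside $\bigcup_{j\ge1}J_j\times J_j$, its block on $J_j$ has rank $r_j$, $\wh r_0=r_0$, and
\begin{equation}\label{rate}
\|\wh\bP-\bP\|\ \le\ \max_{1\le j\le d}\ \max_{i,l\in J_j}p_j|\wh P_{il}-P_{il}|\ \le\ h^{-3}\kappa .
\end{equation}
\end{theorem}

\begin{rmk}
With $h=h_0$, $N=\lceil4\log p\rceil$ and $p_j\asymp p^{1-\delta}$, the rate in (\ref{rate}) is the right side of (\ref{threshold}). Theorem 2 of ZPYZ estimates the projection onto $\calM\{(\bI-\bA\bA^\top/p)\bB\}$ at the rate $p^{\delta/2}n^{-1/2}+p^{-\delta/2}$ in spectral norm. In their range $n=O(p)$ our rate is never slower, and it tends to zero whenever $n/\log p\to\infty$. Its entrywise form is optimal; see Remark \ref{rk5}.
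\end{rmk}

\section{Properties of the clustering}\label{sec5}

Represent a clustering by a vector $\bg$ of $p$ labels, with label $0$ for unclustered series, and let $\bg_0$ be the true one. Let $\tau(\bg,\bg')$ be the number of positions where $\bg$ and $\bg'$ differ, minimised over permutations of the non-zero labels. Write $\tau(\bg)=\tau(\bg,\bg_0)$, and $\wh\tau$ for its value at an estimator. Thus $\wh\tau=0$ means that $d$, $J_0$ and all the clusters are found exactly. Our main result needs no knowledge of $d$.

\begin{theorem}\label{th2}
There are $c_1,C_1>0$, depending only on $K$, with the following property. Let Assumptions \ref{as1}--\ref{as3} hold, $p_{\max}\le c_1p$, and
\[
\gamma\ge\gamma_0\ge C_1\{(\log p/n)^{1/2}+p_{\min}^{-1/2}\}.
\]
Run Steps 1--5 with $h=h_0$ and any integer $N$ in $[4\log p,\ c_1n\gamma_0^2]$. Then, with probability at least $1-e^{-N/2}$, $\wh\tau=0$ and all of $r_0,r_1,\dots,r_d$ are estimated correctly. The choice $N=\lceil4\log p\rceil$ is always admissible, and the largest admissible $N$ gives
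\[
E\wh\tau\le\exp(-cn\gamma_0^2).
\]
\end{theorem}

ZPYZ place no quantitative condition on $\gamma$. To improve (\ref{old}) without adding any hypothesis, we also treat their setting. Let $\bR$ be as in Example 1.

\begin{assu}\label{as4}
It holds that $p_{\max}\le Kp_{\min}$ and $\|\bb_i\|^2\ge1/K$ for $i\notin J_0$. Every partition $\bg$ of the clustered series into $d$ non-empty groups satisfies
\[
\wss(\bg;\bR)\ge\wss(\bg_0;\bR)+\tau(\bg)\,p_{\min}/K .
\]
\end{assu}

The three parts follow from Assumptions 1, 5 and 6 of ZPYZ, respectively.

\begin{theorem}\label{th3}
Under Assumptions \ref{as1}--\ref{as4} and (\ref{small}), the following hold with probability at least $1-p^2e^{-N}$.

{\rm(i)} After Step 5, $\wh J_0=J_0$, $d\le\wh d\le d+C$ and $\wh\tau\le Cp_{\min}$.

{\rm(ii)} If $d$ is known, Step 6 compares at most $p^C$ partitions and gives $\wh\tau=0$.
\end{theorem}

\begin{rmk}
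Keep the hypotheses of Theorem 7 of ZPYZ, but replace $p^\delta r=o(n)$ and $n=O(p)$ by $n\ge C\log p$. Take $h=h_0$ and $N=\lfloor h_0^{22}n/4\rfloor$. By Remark \ref{rk1} and Theorem \ref{th3}, $\Pr(\wh\tau>0)\le e^{-cn}$ for every $\delta\in(0,1)$ and all large $p$. Even without $d$, part (i) gives $\wh\tau/p=O_p(p^{-\delta})$, the square of the rate in (\ref{old}).
\end{rmk}

We turn to lower bounds. Let $\mathcal C(m,d,\gamma_0)$ consist of the models which satisfy Assumptions \ref{as1}--\ref{as3} and have exactly $d$ clusters, all with sizes in $[m,2m]$, with $\gamma\ge\gamma_0$ and $\|\bb_i\|^2\ge1/K$ for $i\notin J_0$. Define the minimax misclassification rate
\[
\mathcal R=\inf\ \sup_{\mathcal C(m,d,\gamma_0)}E\wh\tau/(dm),
\]
where the infimum is over all estimators. They may use $m$, $d$ and $\gamma_0$.

\begin{theorem}\label{th4}
Let $K\ge40$, $m\ge16$, $2\le d\le p/(4m)$ and $0<\gamma_0\le1/2$. Then $\mathcal R\ge\exp(-n\gamma_0^2)/24$. If moreover
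\[
\gamma_0\le\tfrac12\max\{(\log m/n)^{1/2},\ m^{-1/2}\},
\]
then $\mathcal R\ge1/24$, and every estimator has $\Pr(\wh\tau>0)\ge1/4$ for some model in the class.
\end{theorem}

\begin{theorem}\label{th5}
Let $K\ge40$, $m\asymp p^{1-\delta}$ with $\delta\in(0,1)$, and $2\le d\le p/(2m)$. For all large $p$ and every estimator, there is a model satisfying Assumptions \ref{as1}--\ref{as4}, with $d$ clusters of size $m$ and $\gamma=1$, for which
\[
\Pr(\wh\tau\le dm/8)\le(n+1)/\log(p/m).
\]
\end{theorem}

\begin{rmk}\label{rk5}
(i) Let $m\asymp p^{1-\delta}$, and let $\gamma_*$ be the right side of (\ref{threshold}). Allow constants to depend also on $\delta$. In the setting of Theorem \ref{th4} and for large $p$, Theorems \ref{th2} and \ref{th4} give
\[
\mathcal R\ge1/24\quad\text{if }\gamma_0\le c\gamma_*,\qquad\qquad
\log(1/\mathcal R)\asymp n\gamma_0^2\quad\text{if }\gamma_0\ge C\gamma_* .
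\]
So consistent clustering and exact recovery become possible at the same order of link strength. Theorem \ref{th5} shows that the sample size $\log p$ is also necessary under Assumption \ref{as4}.

(ii) An estimator of $\bP$ with entrywise error below $\gamma_0/(4m)$ yields $\wh\tau=0$ after thresholding at that level. By Theorem \ref{th4}, the entrywise rate in (\ref{rate}) therefore cannot be improved.
\end{rmk}

\section{Miscellaneous comments}\label{sec6}

{\bf Tuning and constants}. Theorems \ref{th1} and \ref{th3} hold for all small $h$, so $K$ need not be known. In the asymptotic regime of (\ref{old}) one may take $h=1/\log p$ and $N=\lceil4\log p\rceil$. The powers of $h$ were chosen to keep the proofs short. We do not determine the sharp constants in (\ref{threshold}) or in the exponent, and we make no claim about numerical performance at moderate $n$ and $p$.

\noindent{\bf Estimation for $r_j$ and $\bB_j$}. ZPYZ left open how clustering errors affect the estimation of these quantities. When $\wh\tau=0$ on the event of Theorem \ref{th1}, the block of $\wh\bP$ on each cluster has rank exactly $r_j$ and estimates the projection onto $\calM(\bB_j)$ at the rate (\ref{rate}), simultaneously for all $j$.

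\noindent{\bf Serial dependence}. Assumption \ref{as3} is used only to bound the entries of $\wh\bSig-\var(\by_t)$. Any other conditions giving Lemma \ref{le1} would serve. The models in our lower bounds are Gaussian and independent over time. Replacing $\by_t$ by $(k_0+1)^{-1/2}\sum_{k=0}^{k_0}\by_{t-k}$ gives $k_0$-dependent models whose factors have well-conditioned autocovariances up to lag $k_0$. The new sample is a function of $n+k_0$ old observations, so the lower bounds hold for these models with $n+k_0$ in place of $n$.

\appendix
\section{Supplementary material: proofs}

Write $\bL=(\bA,\bB)$ and $\bSig=\var(\by_t)=\bL\bOm\bL^\top+\bGam$. In Section \ref{secA1} we assume the conditions of Theorem \ref{th1}. The constants $c,C$ do not depend on $h$ or on the iteration index $s$. Finitely many times we use that $Ch^a<h^b$ for fixed $a>b$, which holds as $h_0$ is small. We also use repeatedly that $\|\bL^\top\bv\|\le C\|\bv\|_1$.

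\subsection{Proof of Theorem \ref{th1}}\label{secA1}

\begin{lemma}\label{le1}
With probability at least $1-p^2e^{-N}$, $\|\wh\bSig-\bSig\|_\infty\le C(N/n)^{1/2}\le C\kappa$.
\end{lemma}

\begin{proof}
We may assume $E\by_t=\mathbf0$. Fix $(i,l)$. Ibragimov's (1962) inequality states that $|\cov(X,Y)|\le2\{\phi(k)EX^2\,EY^2\}^{1/2}$ for variables $k$ time steps apart. Hence the averages of $y_{ti}y_{tl}$, $y_{ti}$ and $y_{tl}$ over a block have variances at most $C/n_1$. The sample covariance of a block therefore has mean absolute error at most $Cn_1^{-1/2}$. Call a block bad if its error exceeds 64 times this bound, which has probability at most $1/64$.

As $\phi$ is non-increasing, $\phi(n_1)\le K^2/n_1^2\le1/64$. By successive conditioning, any $k$ given odd-numbered blocks are all bad with probability at most $32^{-k}$. So at least $N/2$ of them are bad with probability at most $2^N32^{-N/2}\le e^{-N}$. Otherwise the median has error at most $Cn_1^{-1/2}$. Take a union bound over $(i,l)$. Since $\bSig$ is non-negative definite, the last operation in Step 1 at most doubles the error.
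\end{proof}

The rest of the argument is deterministic and takes place on the event of Lemma \ref{le1}. Put $\bpi_i=\bP\be_i$. Then $\bB^\top\bpi_i=\bb_i$ and $\bpi_i^\top\bpi_l=P_{il}$. For $i\in J_j$ with $j\ge1$,
\[
\bpi_i=\bB\bb_i/p_j,\qquad\|\bpi_i\|^2=\|\bb_i\|^2/p_j,\qquad\|\bpi_i\|_1\le K,
\]
while $\bpi_i=\mathbf0$ for $i\in J_0$.

\begin{lemma}\label{le2}
If $i\notin\calS$, then $\|\bb_i\|\le Ch$. If $i\in\calS$, then $\|\bb_i\|\ge ch$ and $\|\wh\bv_i-\bpi_i\|\le Ch^{3/2}\|\bpi_i\|$.
\end{lemma}

\begin{proof}
Let $D_i(\bv)=\|\bOm^{1/2}\bL^\top(\bv-\be_i)\|^2$. For $\bv\in\calV$,
\[
|Q_i(\bv)-D_i(\bv)-\Gamma_{ii}|\le C\kappa(1+h^{-1})^2+K(h^{18}+2h^9)\le h^8/2 .
\]
The matrix $\bF=(\bI-\bP)\bA\{\bA^\top(\bI-\bP)\bA\}^{-1}$ satisfies $\bA^\top\bF=\bI$, $\bB^\top\bF=\mathbf0$ and $\|\bF\|^2\le K/p$. Hence $\bv_i^*=\bpi_i+\bF(\ba_i-\bA^\top\bpi_i)$ satisfies
\begin{equation}\label{oracle}
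D_i(\bv_i^*)=0,\qquad\|\bv_i^*\|_1\le C,\qquad\|\bv_i^*\|^2\le\|\bpi_i\|^2+C/p .
\end{equation}
By (\ref{small}), $\bv_i^*\in\calV$. Since $D_i\ge0$, it follows that $|\mu_i-\Gamma_{ii}|\le h^8/2$, and so
\begin{equation}\label{excess}
|Q_i(\bv)-\mu_i-D_i(\bv)|\le h^8\qquad\text{for all }\bv\in\calV .
\end{equation}
Also $\calV_0\subset\calV$ by (\ref{small}).

If $i\notin\calS$, some $\bv\in\calV_0$ has $D_i(\bv)\le2h^2$. Then
\[
\|\bb_i\|\le\|\bB^\top\bv\|+\|\bB^\top(\bv-\be_i)\|\le h^{-1}(p_{\max}/p)^{1/2}+Ch\le Ch .
\]

Let $i\in\calS$. As $\bF\ba_i\in\calV_0$, we have $K\|\bb_i\|^2\ge D_i(\bF\ba_i)\ge h^2-h^8$. So $i$ lies in some cluster $J_j$, and $\|\bpi_i\|^2\ge ch^2/p_j$. By (\ref{excess}), $\bv_i^*$ is feasible in the problem defining $\wh\bv_i$, and $D_i(\wh\bv_i)\le2h^8$. The first fact and (\ref{oracle}) give
\[
\|\wh\bv_i\|^2-\|\bpi_i\|^2\le C/p\le Ch^{20}\|\bpi_i\|^2 .
\]
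The second gives $\|\bB^\top\wh\bv_i-\bb_i\|\le Ch^4$, whence
\[
|\bpi_i^\top(\wh\bv_i-\bpi_i)|=|\bb_i^\top(\bB^\top\wh\bv_i-\bb_i)|/p_j\le Ch^4\|\bb_i\|/p_j\le Ch^3\|\bpi_i\|^2 .
\]
The claim follows from $\|\wh\bv_i-\bpi_i\|^2=\|\wh\bv_i\|^2-\|\bpi_i\|^2-2\bpi_i^\top(\wh\bv_i-\bpi_i)$.
\end{proof}

\begin{lemma}\label{le3}
The matrix $\bU$ has $r$ columns, of which exactly $r_j$ are supported in $J_j$. With the columns ordered by cluster, $\bM=\bB^\top\bU$ is block diagonal, with $r_j\times r_j$ blocks $\bM_j$ whose singular values lie in $[c,C]$. Moreover $\|\wh\bP_0-\bP\|\le Ch$ and $\kappa\le\wh\kappa\le C\kappa$.
\end{lemma}

\begin{proof}
By Lemma \ref{le2}, for $i,l\in\calS$ we have $\|\bpi_i\|/2\le\|\wh\bv_i\|\le2\|\bpi_i\|$ and
\[
|\wh\bv_i^\top\wh\bv_l-P_{il}|\le Ch^{3/2}\|\bpi_i\|\|\bpi_l\| .
\]
Thus $T_{il}=0$ unless $i$ and $l$ belong to the same cluster. For $i,l\in J_j$ we have $|T_{il}-P_{il}|\le Ch/p_j$. This follows from the last display and the threshold if both indices are in $\calS$, and from the first claim of Lemma \ref{le2} otherwise. Hence $\|\bT-\bP\|\le Ch$. By Weyl's inequality, the block of $\bT$ on $J_j$ has $r_j$ eigenvalues within $Ch$ of $1$, and its other eigenvalues are within $Ch$ of $0$. Each component of $\bT$ lies in one cluster. This proves the first claim, and also $\|\wh\bP_0-\bT\|\le Ch$.

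Consider the $r_j$ selected eigenvectors supported in $J_j$. A unit vector $\bq$ in their span has $\bq^\top\bP\bq\ge1-Ch$, so $\|\bB^\top\bq\|^2=p_j\bq^\top\bP\bq\in[p_j/2,p_j]$. If $\bq$ is one of these eigenvectors, then
\[
\|\bq\|_\infty\le2\|\bT\bq\|_\infty\le C\|\bq\|_1/p_j\le Cp_j^{-1/2}.
\]
Since $1\le\|\bq\|_1\|\bq\|_\infty$, we obtain $cp_j^{1/2}\le\|\bq\|_1\le p_j^{1/2}$. The claims on $\bM_j$ and $\wh\kappa$ follow.
\end{proof}

In particular the thresholds in Step 4 satisfy
\begin{equation}\label{lambda}
\kappa/h\le\lambda_s\le2h^2,\qquad\lambda_{s+1}\ge h\lambda_s .
\end{equation}

\begin{lemma}\label{le4}
If $\|\wh\bP_s-\bP\|\le h^{1/2}$, then $\bW$ has $r_0$ columns, the singular values of $\bA^\top\bW$ are at least $c$, and $\|\bB^\top\bW\|\le h^{11}\|\wh\bP_s-\bP\|$.
\end{lemma}

\begin{proof}
Let $\bOm_x=\var(\bx_t)$. As $\|\bA\|\le p^{1/2}$ and $\|\bB\|=p_{\max}^{1/2}$,
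\[
\|\wh\bSig-\bA\bOm_x\bA^\top\|\le C\{\kappa p+(p\,p_{\max})^{1/2}\}\le Ch^{11}p .
\]
The singular values of $(\bI-\wh\bP_s)\bA$ are at least $(K^{-1/2}-h^{1/2})p^{1/2}$. By Weyl's inequality, $(\bI-\wh\bP_s)\wh\bSig(\bI-\wh\bP_s)$ has $r_0$ eigenvalues at least $cp$, and the others are at most $Ch^{11}p$. So $\bW$ has $r_0$ columns. A unit vector $\bq\in\calM(\bW)$ satisfies $\wh\bP_s\bq=\mathbf0$ and
\[
cp\le\bq^\top\wh\bSig\bq\le K\|\bA^\top\bq\|^2+Ch^{11}p,
\]
which proves the second claim. The third follows from $\bB^\top\bW=\bB^\top(\bP-\wh\bP_s)\bW$ and $\|\bB\|\|\bW\|\le h^{11}$.
\end{proof}

\begin{lemma}\label{le5}
Suppose that
\begin{equation}\label{induct}
\|\wh\bP_s-\bP\|\le\min\{h^{1/2},\ \lambda_s/h^3\}.
\end{equation}
Then $\wh\bP_{s+1}$ vanishes outside $\bigcup_{j\ge1}J_j\times J_j$. Its block on $J_j$ has rank $r_j$ and differs from that of $\bP$ by at most $C\lambda_s/(hp_j)$ in each entry.
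\end{lemma}

\begin{proof}
Fix $i$, and define
\[
\bth_i=\bM^{-1}\bb_i,\qquad\bal_i=(\bA^\top\bW)^{-1}(\ba_i-\bA^\top\bU\bth_i),\qquad\bxi=\bW\bal_i+\bU\bth_i-\be_i .
\]
The vector $\bth_i$ is supported on the at most $K$ coordinates belonging to the cluster of $i$, and it is zero for $i\in J_0$. Each column $\bv$ of $\bV$ has $\|\bv\|_1\le1$ and $\|\bv\|\le C\kappa$. By Lemmas \ref{le3} and \ref{le4}, the norms $\|\bth_i\|_1$, $\|\bal_i\|_1$ and $\|\bxi\|_1$ are at most $C$. Furthermore $\bA^\top\bxi=\mathbf0$ and $\bB^\top\bxi=\bB^\top\bW\bal_i$. For each column $\bv$ of $\bV$, therefore,
\[
|\bv^\top\wh\bSig\bxi|\le C\kappa+K\|\bL^\top\bv\|\|\bL^\top\bxi\|+K\|\bv\|\|\bxi\|
\le C(\kappa+\|\bB^\top\bW\|)\le C(h+h^8)\lambda_s\le\lambda_s .
\]
So $(\bal_i,\bth_i)$ satisfies (\ref{dantzig}).

Let $\bDel=(\bDel_0^\top,\bDel_1^\top)^\top$ be the minimiser in Step 4(b), before thresholding, minus $(\bal_i^\top,\bth_i^\top)^\top$. Since $\|\bth_i+\bDel_1\|_1\le\|\bth_i\|_1$, at least half of $\|\bDel_1\|_1$ comes from the support of $\bth_i$. Hence $\|\bDel_1\|_1\le2K^{1/2}\|\bDel_1\|$. Put $\eta=\|\bL^\top\bV\bDel\|$. The identities
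\[
\bA^\top\bW\bDel_0=\bA^\top\bV\bDel-\bA^\top\bU\bDel_1,\qquad
\bM\bDel_1=\bB^\top\bV\bDel-\bB^\top\bW\bDel_0
\]
give $\|\bDel_0\|\le C(\eta+\|\bDel_1\|_1)$ and $\|\bDel_1\|_1\le C(\eta+h^{11}\|\bDel_0\|)$. As $h$ is small and $r_0\le K$, these imply $\|\bDel\|_1\le C\eta$. Both points satisfy (\ref{dantzig}), so
\[
2\lambda_s\|\bDel\|_1\ge\bDel^\top\bV^\top\wh\bSig\bV\bDel\ge\eta^2/K-C\kappa\|\bDel\|_1^2\ge c\|\bDel\|_1^2 .
\]
Thus $\|\bDel\|_1\le C\lambda_s<\lambda_s/h$. After thresholding, the support of $\wh\bth_i$ is contained in that of $\bth_i$, and $\|\wh\bth_i-\bth_i\|\le C\lambda_s/h$.

It follows that $\wh\bTh$ vanishes outside the same blocks as $\bB$. For $i\in J_j$, regard $\bth_i$ and $\wh\bth_i$ as $r_j$-vectors. The matrix $\bG_j=p_j^{-1}\sum_{i\in J_j}\bth_i\bth_i^\top=(\bM_j^\top\bM_j)^{-1}$ has its eigenvalues in $[c,C]$. Its analogue $\wh\bG_j$, formed from the $\wh\bth_i$, satisfies $\|\wh\bG_j-\bG_j\|\le C\lambda_s/h\le Ch$. So $\wh\bG_j$ is invertible, and $\|\wh\bG_j^{-1}-\bG_j^{-1}\|\le C\lambda_s/h$. For $i,l\in J_j$, the $(i,l)$-th entries of $p_j\wh\bP_{s+1}$ and $p_j\bP$ are $\wh\bth_i^\top\wh\bG_j^{-1}\wh\bth_l$ and $\bth_i^\top\bG_j^{-1}\bth_l$. They differ by at most $C\lambda_s/h$.
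\end{proof}

We can now finish the proof. Condition (\ref{induct}) holds for $s=0$, by Lemma \ref{le3} and $\lambda_0\ge h^2$. If it holds for $s$, then Lemma \ref{le5} and (\ref{lambda}) give
\[
\|\wh\bP_{s+1}-\bP\|\le C\lambda_s/h\le C\min\{h,\ \lambda_{s+1}/h^2\},
\]
so it holds for $s+1$. In the last round $h^{s+2}\le1/p\le\kappa$, and hence $C\lambda_s/h\le C\kappa/h^2\le\kappa/h^3$. Lemmas \ref{le4} and \ref{le5}, applied to that round, yield the theorem. \qed

\subsection{Proof of Theorem \ref{th2}}

Take $c_1=h_0^{22}/(16K^2)$ and $C_1=3c_1^{-1/2}$. Then $c_1n\gamma_0^2\ge9\log p$, so $\lceil4\log p\rceil$ is admissible. For each admissible $N$,
\[
\kappa\le2c_1^{1/2}\gamma_0=h_0^{11}\gamma_0/(2K).
\]
As $\gamma_0\le K$, condition (\ref{small}) holds and $h_0^{-3}\kappa<\gamma$. The event of Theorem \ref{th1} fails with probability at most $p^2e^{-N}\le e^{-N/2}$.

On that event, the rows of $\wh\bP$ indexed by $J_0$ vanish, and no non-zero entry joins two clusters. By (\ref{gamma}) and (\ref{rate}), every division of a cluster into two parts is crossed by a non-zero entry of $\wh\bP$. So the components of $\wh\bP$ are $J_1,\dots,J_d$. A row of a projection vanishes exactly when its diagonal entry does, so $\wh J_0=J_0$. The block on $J_j$ is a projection of rank $r_j$, and hence has trace $r_j$. Finally $E\wh\tau\le pe^{-N/2}\le e^{-N/4}$. \qed

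\subsection{Proof of Theorem \ref{th3}}

Put $m=p_{\min}$ and work on the event of Theorem \ref{th1}, where $h^{-3}\kappa\le h^8$. Since $p_jP_{ii}\ge1/K$ for $i\in J_j$, we have $\wh J_0=J_0$ and $\|\wh\bR-\bR\|_\infty\le Ch^8$. Both matrices have entries in $[0,1]$ and vanish outside the true blocks. Therefore $\|\wh\bR\wh\bR^\top-\bR\bR^\top\|_\infty\le Ch^8m$.

Let $\bPi_\bg=\sum_G\one_G\one_G^\top/|G|$, summed over the groups $G$ of a partition $\bg$. Then
\[
\wss(\bg;\bR)=\tr(\bR\bR^\top)-\tr(\bPi_\bg\bR\bR^\top),
\]
and likewise for $\wh\bR$. Removing one element from a group of size $a$ changes $\one_G\one_G^\top/|G|$ by $(a-1)/a+(2a-1)/a<3$ in $\|\cdot\|_1$, where an empty group contributes the zero matrix. Moving the misclassified series one at a time thus gives $\|\bPi_\bg-\bPi_{\bg_0}\|_1\le6\tau(\bg)$. By Assumption \ref{as4}, each partition into $d$ non-empty groups satisfies
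\begin{equation}\label{margin}
\wss(\bg;\wh\bR)-\wss(\bg_0;\wh\bR)\ge(K^{-1}-Ch^8)\,\tau(\bg)m\ge\tau(\bg)m/(2K).
\end{equation}
Each true cluster is a union of components of $\wh\bP$. So $\wh d\ge d$, and $\bg_0$ is a candidate in Step 6. By (\ref{margin}) it is the unique minimiser.

It remains to bound the number of {\sl split} clusters, those containing more than one component. The block of $\wh\bP$ on a component $H$ is a non-zero projection, so its trace is at least 1. Hence $|H|\ge cm$, and a cluster contains at most $K$ components. Put $w_H=\|\wh\bR\one_H\|^2\le Cm^3$. The matrix $\wh\bR$ is block diagonal over the components. If the groups of $\bg$ are unions of components, it follows that
\begin{equation}\label{additive}
\tr(\bPi_\bg\wh\bR\wh\bR^\top)=\sum_G\frac{\sum_{H\subset G}w_H}{\sum_{H\subset G}|H|}.
\end{equation}

Choose one component $H$ from each split cluster, and attach to it the point $(|H|/m,\,w_H/m^3)\in[0,C]^2$. Suppose two of these points are at distance $\zeta$. Exchange the two components between their clusters. By (\ref{additive}), the criterion changes by at most $C\zeta m^2$. The new partition separates two parts of one cluster, each of size at least $cm$, so it has $\tau\ge cm$. Now (\ref{margin}) forces $\zeta\ge c$. A bounded square contains at most $C$ points which are $c$ apart, so at most $C$ clusters are split.

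This gives $\wh d\le d+C$ and $\wh\tau\le Cm$ after Step 5. Each candidate in Step 6 arises from $\wh d-d$ pairwise mergers, so there are at most $\wh d^{\,2(\wh d-d)}\le p^C$ of them. \qed

\subsection{Proof of Theorem \ref{th4}}

We use the standard inequalities $1-{\rm TV}\ge e^{-{\rm KL}}/2$ and ${\rm TV}\le(\chi^2)^{1/2}/2$ for the total variation, Kullback--Leibler and chi-square divergences. The first is Lemma 2.6 of Tsybakov (2009), and the second follows from the Cauchy--Schwarz inequality.

{\sl Construction.} Fix $k=\lfloor d/2\rfloor\ge d/3$ disjoint triples $(H_1,H_2,H_3)$ of disjoint sets of size $m$. If $d$ is odd, add one cluster of size $m$ with unit loadings on its own factor. The remaining series, at least $p/2$ in number, form $J_0$. Every series has loading 1 on a single common factor $x_t$, so $\bA^\top(\bI-\bP)\bA\ge p/2$. Each triple has its own factors $f_{t1},f_{t2},f_{t3}$, a parameter $\omega\in\{2,3\}$ and a {\sl bridge} $i^*\in H_1$. Let
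\[
y_{ti}=x_t+f_{ta}+\gamma_0f_{t\omega}1\{i=i^*\}+\varepsilon_{ti},\qquad i\in H_a .
\]
All factors and noise variables are independent $N(0,1)$. The triple consists of two clusters, $H_1\cup H_\omega$ and the remaining set.

The loadings of $H_1\cup H_\omega$ have the Gram matrix
\[
\bG=\begin{pmatrix}m&\gamma_0\\ \gamma_0&m+\gamma_0^2\end{pmatrix},\qquad\det\bG=m^2+(m-1)\gamma_0^2 ,
\]
and the eigenvalues of $\bG/(2m)$ lie in $[1/4,1]$. After normalisation, the eigenvalues of $\bOm$ therefore lie in $[1/4,1]$, and $1\le\|\bb_i\|^2\le5$ for $i\notin J_0$. Moreover $\bb_{i^*}^\top\bb_l$ equals $2m^2/\det\bG\ge1$ for $l\in H_1\setminus\{i^*\}$, and $2m(m-1)\gamma_0/\det\bG\ge\gamma_0$ for $l\in H_\omega$. Also $Ey_{ti}^4\le3(13/4)^2<40$. So these models belong to $\mathcal C(m,d,\gamma_0)$.

{\sl Reduction to testing.} Draw $(\omega,i^*)$ uniformly, and independently for each triple. Given an estimated clustering, put $\wh\omega=2$ if the most frequent labels on $H_1$ and $H_2$ agree, and $\wh\omega=3$ otherwise. If fewer than $m/2$ series of the triple are misclassified, then $\wh\omega=\omega$. Hence $\wh\tau$ is at least $m/2$ times the number of triples with $\wh\omega\ne\omega$. If each test for each $\omega$ errs with probability at least $\rho/2$, then on average over the prior
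\begin{equation}\label{reduce}
E\wh\tau\ge km\rho/4\ge dm\rho/12,\qquad\Pr(\wh\tau>0)\ge\rho/2 .
\end{equation}

Reveal all the factors, which can only help a test. The information on $\omega$ is then contained in the three factor series $\bff_1,\bff_2,\bff_3\in\mathbb R^n$ of its triple and the residual series $\bxi_i=(y_{ti}-x_t-f_{t1})_{t\le n}$, $i\in H_1$. Let $\mathbb Q_\omega$ be their joint law, averaged over $i^*$. We may take $\rho=1-{\rm TV}(\mathbb Q_2,\mathbb Q_3)$.

{\sl The exponent.} By joint convexity, ${\rm KL}(\mathbb Q_2,\mathbb Q_3)\le\gamma_0^2E\|\bff_2-\bff_3\|^2/2=n\gamma_0^2$. So $\rho\ge\exp(-n\gamma_0^2)/2$, and the first claim follows from (\ref{reduce}).

{\sl The case $n\gamma_0^2\le(\log m)/4$.} Let $\mathbb Q_0$ be the law without a bridge. Then
\[
\frac{d\mathbb Q_\omega}{d\mathbb Q_0}=\frac1m\sum_{i\in H_1}\exp(\gamma_0\bff_\omega^\top\bxi_i-\gamma_0^2\|\bff_\omega\|^2/2).
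\]
Under $\mathbb Q_0$ and given the factors, the summands are independent with mean 1 and second moment $\exp(\gamma_0^2\|\bff_\omega\|^2)$. As $\gamma_0\le1/2$,
\[
\chi^2(\mathbb Q_\omega,\mathbb Q_0)\le m^{-1}(1-2\gamma_0^2)^{-n/2}\le m^{-1}e^{2n\gamma_0^2}\le m^{-1/2}.
\]
Hence ${\rm TV}(\mathbb Q_2,\mathbb Q_3)\le m^{-1/4}\le1/2$, and (\ref{reduce}) holds with $\rho=1/2$.

{\sl The case $\gamma_0\le m^{-1/2}/2$.} Here we do not reveal the factors, and we change the noise. The bridge adds to the covariance matrix of its triple the matrix
\[
\bD=\gamma_0(\be_{i^*}\one_{H_\omega}^\top+\one_{H_\omega}\be_{i^*}^\top)+\gamma_0^2\be_{i^*}\be_{i^*}^\top,\qquad\|\bD\|\le\gamma_0m^{1/2}+\gamma_0^2<1 .
\]
Give the Gaussian noise of the triple the covariance matrix $\bI-\bD$. The model remains in the class, and the law of the observations no longer depends on any $\omega$. So (\ref{reduce}) holds with $\rho=1$. \qed

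\subsection{Proof of Theorem \ref{th5}}

Let $\mathcal G$ be the set of label vectors which use each of $1,\dots,d$ exactly $m$ times and are $0$ elsewhere. For $\bg\in\mathcal G$ let $y_{ti}=x_t+z_{t,g_i}+\varepsilon_{ti}$, where $z_{t,0}=0$ and all the other variables are independent $N(0,1)$. Assumptions \ref{as1}--\ref{as3} hold, and $\gamma=1$.

We check Assumption \ref{as4} by a counting argument of the kind used by Lei and Rinaldo (2015). The rows of $\bR$ are the vectors $\one_{J_j}$, which are $(2m)^{1/2}$ apart. Given a partition into $d$ groups, call a row good if its squared distance from its group mean is less than $m/2$. The number $\nu$ of the other rows is at most $2\,\wss/m$. Good rows from different clusters lie in different groups. At most $\nu/m$ clusters have no good row. As there are only $d$ groups, at most $\nu/m$ clusters have good rows in two or more groups. Matching each cluster whose good rows lie in exactly one group to that group gives $\tau\le2\nu\le4\,\wss/m$. Since the true partition has $\wss=0$, Assumption \ref{as4} holds.

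Put $p_*=dm$. Then $|\mathcal G|=p!/\{(p-p_*)!(m!)^d\}\ge\{p/(em)\}^{p_*}$. Let $M_*$ be the largest number of members of $\mathcal G$ within $\tau$-distance $p_*/8$ of a single label vector. By the triangle inequality they all lie within $p_*/4$ of one of them. Hence
\[
M_*\le d!\sum_{s\le p_*/4}\binom ps d^s\le d!\,(4ep/m)^{p_*/4}.
\]
Since $p/m\to\infty$ and $(\log d)/m\to0$, we have $\log(|\mathcal G|/M_*)\ge p_*\log(p/m)/2$ for large $p$.

Let $\bg$ be uniform on $\mathcal G$. Its mutual information $I$ with the observations and the factors is at most the average Kullback--Leibler divergence from the law under which $y_{ti}=x_t+\varepsilon_{ti}$ for all $i$. That divergence is $np_*/2$. Fano's inequality for approximate recovery (Duchi and Wainwright, 2013) bounds the average probability of $\wh\tau\le p_*/8$ by
\[
\frac{I+\log2}{\log(|\mathcal G|/M_*)}\le\frac{n+1}{\log(p/m)} .
\]
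This proves the theorem. \qed

\section*{References}
\begin{description}\setlength{\itemsep}{0pt}
\item Ando, T. and Bai, J. (2017). Clustering huge number of financial time series: a panel data approach with high-dimensional predictors and factor structures. {\sl Journal of the American Statistical Association}, {\bf112}, 1182--1198.
\item Avella-Medina, M., Battey, H.S., Fan, J. and Li, Q. (2018). Robust estimation of high-dimensional covariance and precision matrices. {\sl Biometrika}, {\bf105}, 271--284.
\item Bickel, P.J., Ritov, Y. and Tsybakov, A.B. (2009). Simultaneous analysis of Lasso and Dantzig selector. {\sl The Annals of Statistics}, {\bf37}, 1705--1732.
\item Bing, X., Bunea, F. and Wegkamp, M. (2023). Detecting approximate replicate components of a high-dimensional random vector with latent structure. {\sl Bernoulli}, {\bf29}. {\tt arXiv:2010.02288}.
\item Bunea, F., Giraud, C., Luo, X., Royer, M. and Verzelen, N. (2020). Model assisted variable clustering: minimax-optimal recovery and algorithms. {\sl The Annals of Statistics}, {\bf48}, 111--137.
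\item Cand\`es, E. and Tao, T. (2007). The Dantzig selector: statistical estimation when $p$ is much larger than $n$. {\sl The Annals of Statistics}, {\bf35}, 2313--2351.
\item Costeira, J.P. and Kanade, T. (1998). A multibody factorization method for independently moving objects. {\sl International Journal of Computer Vision}, {\bf29}, 159--179.
\item Duchi, J.C. and Wainwright, M.J. (2013). Distance-based and continuum Fano inequalities with applications to statistical estimation. {\tt arXiv:1311.2669}.
\item He, Y., Ma, X., Wang, X. and Wang, Y. (2025). Factor modelling for biclustering large-dimensional matrix-valued time series. {\tt arXiv:2502.06397}.
\item Ibragimov, I.A. (1962). Some limit theorems for stationary processes. {\sl Theory of Probability and Its Applications}, {\bf7}, 349--382.
\item Lei, J. and Rinaldo, A. (2015). Consistency of spectral clustering in stochastic block models. {\sl The Annals of Statistics}, {\bf43}, 215--237.
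\item Li, D., Qiao, X. and Yu, C. (2025). Large covariance matrix estimation with factor-assisted variable clustering. {\tt arXiv:2501.10942}.
\item Lu, C.-Y., Min, H., Zhao, Z.-Q., Zhu, L., Huang, D.-S. and Yan, S. (2012). Robust and efficient subspace segmentation via least squares regression. In {\sl European Conference on Computer Vision}.
\item Tsybakov, A.B. (2009). {\sl Introduction to Nonparametric Estimation}. Springer.
\item Wang, K., Xu, X. and Zhou, X.Y. (2022). Variable clustering via distributionally robust nodewise regression. {\tt arXiv:2212.07944}.
\item You, C., Li, C.-G., Robinson, D.P. and Vidal, R. (2016). Oracle based active set algorithm for scalable elastic net subspace clustering. In {\sl IEEE Conference on Computer Vision and Pattern Recognition}.
\item Zhang, B., Pan, G., Yao, Q. and Zhou, W. (2023). Factor modeling for clustering high-dimensional time series. {\sl Journal of the American Statistical Association}, {\tt doi:10.1080/01621459.2023.2183132}. Numbering follows {\tt arXiv:2101.01908}.
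\end{description}

\end{document}
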